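\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\noindent
{\bf \Large Selberg correlation integrals as divided differences}

\vspace{5mm}

\begin{quote}
\small
Consider the Selberg integral with the factor $\prod_{l=1}^N|x-t_l|^{\alpha-1}$ inserted, and with exactly $q$ of the variables to the left of $x$. Forrester and Rains showed that these integrals give a basis of solutions of a Fuchsian matrix differential equation, and they found the matrix connecting it to the Frobenius basis. We give a short proof of their result. One application of Cauchy's theorem in the slit unit disc shows that the integrals are, up to normalization, divided differences of the Frobenius solutions. The connection formula is then Lagrange's formula for a divided difference. No Dotsenko--Fateev integrals are needed, and every integral used converges absolutely.
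\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Selberg density on $[0,1]^N$ is proportional to the integrand in Selberg's formula \cite{Se44}
\begin{align}
S_N(\lambda_1,\lambda_2,\lambda)&:=\int_{[0,1]^N}\prod_{l=1}^N t_l^{\lambda_1}(1-t_l)^{\lambda_2}\prod_{1\le j<k\le N}|t_k-t_j|^{2\lambda}\,d\mathbf t\notag\\
&\phantom{:}=\prod_{j=0}^{N-1}\frac{\Gamma(\lambda_1+1+j\lambda)\Gamma(\lambda_2+1+j\lambda)\Gamma(1+(j+1)\lambda)}{\Gamma(\lambda_1+\lambda_2+2+(N+j-1)\lambda)\Gamma(1+\lambda)}.\label{S}
\end{align}
This holds for $\re\lambda_1,\re\lambda_2>-1$ and $\re\lambda>0$. For other parameters $S_N$ stands for the product, and $S_0=1$.

In random matrix theory the Selberg density describes the eigenvalues of the Jacobi ensemble \cite{Fo10}. Questions about individual eigenvalues lead to the integrals
\begin{equation}\label{I}
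I_q(x):=\binom Nq\int_{[0,x]^q\times[x,1]^{N-q}}F_N(\mathbf t)\,d\mathbf t\qquad(0<x<1,\quad q=0,\dots,N),
\end{equation}
where
\[
F_m(t_1,\dots,t_m):=\prod_{l=1}^m t_l^{\lambda_1}(1-t_l)^{\lambda_2}|x-t_l|^{\alpha-1}\prod_{1\le j<k\le m}|t_k-t_j|^{2\lambda}
\]
and the parameters range over the domain
\[
\Omega:\qquad \re\lambda_1>-1,\quad\re\lambda_2>-1,\quad\re\alpha>0,\quad\re\lambda>0.
\]
For example, when $\alpha=1$ the ratio $I_q(x)/S_N$ is the probability of finding $q$ eigenvalues below $x$.

For $\alpha=2\lambda=1$, Davis \cite{Da72} found a Fuchsian system of size $N+1$ having the $I_q$ as first components of solutions. The recurrence behind the system was obtained for general parameters by Forrester \cite{Fo93}. Its exponents at the origin are
\[
\sigma_k:=k(\lambda_1+\alpha+(k-1)\lambda)\qquad(k=0,\dots,N).
\]
For generic parameters, let $w_k^*(x)=x^{\sigma_k}(1+O(x))$ be the first component of the Frobenius solution with exponent $\sigma_k$. The main result of Forrester and Rains \cite{FR12} is the expansion
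\begin{equation}\label{main}
I_q(x)=\sum_{k=q}^N c_{k,q}\binom Nk S_k(\lambda_1,\alpha-1,\lambda)\,S_{N-k}(\lambda_1+\alpha-1+2k\lambda,\lambda_2,\lambda)\,w_k^*(x),
\end{equation}
in which
\begin{equation}\label{c}
c_{k,q}:=\prod_{j=1}^{k-q}\frac{\sin\pi(k+1-j)\lambda\;\sin\pi(\lambda_1+(k-j)\lambda)}{\sin\pi j\lambda\;\sin\pi(\lambda_1+\alpha+(2k-j-1)\lambda)}.
\end{equation}
Their determination of $c_{k,q}$ has three parts.
\begin{enumerate}
\item For each $k$, the small $x$ asymptotics of $I_q$ are found in a strip of parameters where $x^{\sigma_k}$ dominates the other powers.
\item The resulting constants are integrals over $[0,1]^q\times[1,\infty)^{k-q}$. They are evaluated by a formula of Dotsenko and Fateev \cite{DF85}, which rests on a contour argument of its own.
\item Both bases are continued meromorphically in $\lambda_1$, so that the results from the different strips can be combined.
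\end{enumerate}
The closest alternative is the method of Mimachi \cite{Mi07}, who solved the related problem of connecting the Frobenius bases at two different singular points. He represents the basis at the origin by integrals over $[0,x]^k\times[1,\infty)^{N-k}$ and computes in twisted homology. For $k<N$ these integrals diverge unless $\re(\lambda_1+\lambda_2+\alpha+2(N-1)\lambda)<0$, so regularized cycles are used; see \cite{Su23} for the continuation of such integrals. For $\alpha=1$ and $\lambda$ a positive integer there is also a direct argument by inclusion and exclusion \cite{FK20}.

Here we replace all three parts by one three term recurrence (Proposition \ref{p2}), obtained by moving a single integration variable from $(0,1)$ to the unit circle. It is the recurrence for divided differences, so its solution can be written down at once. The parameters never leave $\Omega$. The only integral evaluation we quote is (\ref{S}), and it plays no part in finding (\ref{c}).

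The two devices behind the recurrence are old. Relations with sine coefficients, found by applying Cauchy's theorem in one variable of a Selberg type integrand, go back to Dotsenko and Fateev \cite{DF85}; see also \cite[\S4.5]{Fo10} and \cite{Mi07}. Circular contours through a branch point were used for conformal blocks by Felder \cite{Fe89}; see also \cite{FFK89,PRY96}. Our contribution is to arrange these so that (\ref{main}) becomes a statement about divided differences, an observation we have not seen elsewhere. To keep the account self-contained we also derive the differential equation, by the integration by parts method of Aomoto \cite{Ao87} and Forrester \cite{Fo93}.

\section{The differential equation and its two bases}

\subsection{Specification}

For $0\le q\le m\le N$ let $R_{q,m}$ be the region
\[
0<t_1<\dots<t_q<x<t_{q+1}<\dots<t_m<1.
\]
With $e_p$ the $p$-th elementary symmetric polynomial, introduce the column vectors
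\begin{equation}\label{H}
\mathbf e:=\bigg[\binom Np^{-1}\frac{e_p(t_1-x,\dots,t_N-x)}{(x-1)^p}\bigg]_{p=0,\dots,N},\qquad
\mathbf H_q(x):=N!\int_{R_{q,N}}F_N\,\mathbf e\,d\mathbf t.
\end{equation}
The component $p=0$ of $\mathbf H_q$ is $I_q$. On mapping $(0,x)$ and $(x,1)$ affinely to $(0,1)$, we see that $\mathbf H_q$ is continuous on $(0,1)\times\Omega$ and analytic in the parameters. Put
\begin{gather*}
\tau_k:=k(\lambda_2+\alpha+(k-1)\lambda),\qquad D_p:=p(\alpha+(N-p)\lambda),\\
E_p:=\lambda_1+\lambda_2+\alpha+1+(2N-p-2)\lambda.
\end{gather*}

\begin{proposition}\label{p1}
Throughout $\Omega$, each $\mathbf H_q$ satisfies
\begin{equation}\label{ode}
\frac{d}{dx}\mathbf H=\Big(\frac{Y^+}{x}+\frac{Y^-}{1-x}\Big)\mathbf H,
\end{equation}
where $Y^\pm$ are the bidiagonal matrices, indexed by $0,\dots,N$, with entries
\[
Y^+_{p,p}=\sigma_{N-p},\qquad Y^+_{p,p+1}=(N-p)E_p,\qquad Y^-_{p,p}=p-\tau_{N-p},\qquad Y^-_{p,p-1}=D_p.
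\]
\end{proposition}

\begin{proof}
The integrated form of (\ref{ode}) is an identity between functions analytic on $\Omega$, so we may assume that all four parameters have real part greater than $2$. Write $y_j=t_j-x$, $v(t)=t(t-1)$ and $n=N-p$. Let $G$ equal $F_N\,y_1\cdots y_p$ at the points of $(0,1)^N$ having exactly $q$ coordinates below $x$, and zero elsewhere. Then $G$ is continuously differentiable in $(x,\mathbf t)$, and by symmetry $J_p:=\int G\,d\mathbf t=(x-1)^p(\mathbf H_q)_p$. Derivatives in $t_j$ integrate to zero, so
\[
v(x)J_p'=\int\Big(v(x)\frac{\partial G}{\partial x}+\sum_{j>p}\frac{\partial}{\partial t_j}\big(v(t_j)G\big)\Big)\,d\mathbf t.
\]
The integrand is $G$ times
\begin{align*}
&\sum_{j>p}\big((\lambda_1+1)(t_j-1)+(\lambda_2+1)t_j+(\alpha-1)(t_j+x-1)\big)+2\lambda\sum_{p<j<k}(t_j+t_k-1)\\
&\qquad-\alpha\sum_{i\le p}\frac{v(x)}{y_i}+\lambda\sum_{i\le p<j}\frac{2v(t_j)}{t_j-t_i}.
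\end{align*}
The first line equals $\sigma_n(x-1)+\tau_nx+(E_p-p\lambda)\sum_{j>p}y_j$. For the last sum, note that $G/y_i$ is symmetric in $t_i,t_j$ and that
\[
\frac{y_iv(t_j)-y_jv(t_i)}{t_j-t_i}=y_iy_j-v(x).
\]
Each of its $pn$ terms therefore contributes $\lambda(J_{p+1}-v(x)J_{p-1})$. Altogether
\begin{equation}\label{J}
v(x)J_p'=\big(\sigma_n(x-1)+\tau_nx\big)J_p+nE_pJ_{p+1}-D_pv(x)J_{p-1},
\end{equation}
and substituting $J_p=(x-1)^p(\mathbf H_q)_p$ gives row $p$ of (\ref{ode}).
\end{proof}

\noindent
{\bf Remark.} Equation (\ref{J}) is the recurrence of \cite{Fo93} quoted in \cite{FR12}. It requires the factor $\binom Np^{-1}$ in (\ref{H}), as in \cite{FK20}. The arXiv version of \cite{FR12} omits this factor, and prints the superdiagonal of $Y^+$ with a different sign and indexing. Neither point affects (\ref{main}).

\subsection{Series from integrals over the unit circle}

All powers are principal values. For $|x|<1$, $|t_j|\le1$ and $|z|=1$, $z\ne1$, set
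\[
\psi_m(z):=(-z)^{\lambda_1+\alpha-1+2(m-1)\lambda}(1-z)^{\lambda_2}(1-x/z)^{\alpha-1}\prod_{j=1}^{m-1}(1-t_j/z)^{2\lambda}.
\]
Starting from $\mathbf g_N:=N!\,\mathbf e$, we integrate out one variable at a time, anticlockwise round the unit circle:
\begin{equation}\label{g}
\mathbf g_{m-1}(t_1,\dots,t_{m-1};x):=\frac1{2i}\oint\psi_m(z)\,\mathbf g_m(t_1,\dots,t_{m-1},z;x)\,dz.
\end{equation}
Since $\re\lambda>0$, the only factor that can be unbounded is $(1-z)^{\lambda_2}$, and this is integrable. By induction, $\mathbf g_m$ is symmetric in $t_1,\dots,t_m$, is continuous for $|t_j|\le1$, $|x|<1$ and parameters in $\Omega$, and is analytic in each of these variables in the interior of its range.

For $0<x<1$ we now form the triangular array
\[
\mathbf K_{q,m}(x):=\int_{R_{q,m}}F_m\,\mathbf g_m\,dt_1\cdots dt_m\qquad(0\le q\le m\le N),
\]
with $\mathbf K_{0,0}=\mathbf g_0$. One edge of the array consists of the integrals of interest, $\mathbf K_{q,N}=\mathbf H_q$. On the diagonal, the substitution $t_l\mapsto xt_l$ gives
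\begin{equation}\label{Kkk}
\mathbf K_{k,k}(x)=x^{\sigma_k}\int\limits_{0<t_1<\dots<t_k<1}\prod_{l=1}^kt_l^{\lambda_1}(1-t_l)^{\alpha-1}(1-xt_l)^{\lambda_2}\prod_{j<l}(t_l-t_j)^{2\lambda}\;\mathbf g_k(x\mathbf t;x)\,d\mathbf t.
\end{equation}
Thus $x^{-\sigma_k}\mathbf K_{k,k}$ is analytic on $\{|x|<1\}\times\Omega$; that is, the diagonal entries are series of Frobenius type. The edge is linked to the diagonal by a recurrence whose coefficients are
\[
u_k:=\sum_{r=0}^{k-1}\sin\pi(\lambda_1+2r\lambda),\qquad\xi_k:=\sum_{r=0}^{k-1}\sin\pi(\lambda_1+\alpha+2r\lambda).
\]

\begin{proposition}\label{p2}
Throughout $\Omega$, for $0\le q<m\le N$,
\begin{equation}\label{rec}
(\xi_m-\xi_q)\,\mathbf K_{q,m}=u_{q+1}\mathbf K_{q+1,m}-\mathbf K_{q,m-1}.
\end{equation}
Consequently, if $\xi_0,\dots,\xi_N$ are distinct,
\begin{equation}\label{lag}
\mathbf K_{q,m}=\sum_{k=q}^m\frac{u_{q+1}\cdots u_k}{\prod_{j=q,\,j\ne k}^m(\xi_k-\xi_j)}\,\mathbf K_{k,k}.
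\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in(0,1)$ and $\mathbf t=(t_1,\dots,t_{m-1})\in R_{q,m-1}$. Then
\[
\psi_m(z)=(-z)^{\lambda_1}(1-z)^{\lambda_2}(x-z)^{\alpha-1}\prod_{j=1}^{m-1}(t_j-z)^{2\lambda},
\]
because both expressions for $\psi_m$ are analytic off $[0,\infty)$ and they agree for $z<0$. For $0<t<1$ the boundary values are
\[
\psi_m(t\pm i0)=e^{\mp\pi i\omega(t)}\frac{F_m(\mathbf t,t)}{F_{m-1}(\mathbf t)},\qquad
\omega(t)=\begin{cases}\lambda_1+2r\lambda,&t<x,\\ \lambda_1+\alpha-1+2r\lambda,&t>x,\end{cases}
\]
where $r$ is the number of $t_j$ less than $t$. The integrand of (\ref{g}) is analytic in the unit disc slit along $[0,1)$, and the exponents at its branch points all have real part greater than $-1$. By Cauchy's theorem the circle may be collapsed onto the two sides of the slit, giving
\[
F_{m-1}(\mathbf t)\,\mathbf g_{m-1}(\mathbf t;x)=\int_0^1\sin\pi\omega(t)\;F_m(\mathbf t,t)\,\mathbf g_m(\mathbf t,t;x)\,dt.
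\]

Integrate this over $\mathbf t\in R_{q,m-1}$. The left hand side becomes $\mathbf K_{q,m-1}$. On the right, the points $x,t_1,\dots,t_{m-1}$ cut the range of $t$ into $m+1$ intervals, on each of which $\omega$ is constant. The intervals to the left of $x$ have $r=0,\dots,q$, and by the symmetry of $F_m\mathbf g_m$ they contribute $\sin\pi(\lambda_1+2r\lambda)\,\mathbf K_{q+1,m}$. Those to the right have $r=q,\dots,m-1$, and contribute $-\sin\pi(\lambda_1+\alpha+2r\lambda)\,\mathbf K_{q,m}$. Adding these gives (\ref{rec}).

Apart from the factors $u_k$, (\ref{rec}) is the recurrence for divided differences at the nodes $\xi_k$, and (\ref{lag}) is Lagrange's formula. The usual induction on $m-q$ applies, the case $m=q$ being trivial. Let $T_k$ be the coefficient of $\mathbf K_{k,k}$ in (\ref{lag}). The corresponding coefficients for $u_{q+1}\mathbf K_{q+1,m}$ and $\mathbf K_{q,m-1}$ are $(\xi_k-\xi_q)T_k$ and $(\xi_k-\xi_m)T_k$, for all $q\le k\le m$. Their difference is $(\xi_m-\xi_q)T_k$, as required.
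\end{proof}

\subsection{Connection matrix}

Let $\Omega'$ be the part of $\Omega$ in which
\begin{equation}\label{nr}
\lambda_1+\alpha+j\lambda\notin\mathbb Z\qquad(j=0,\dots,2N-2).
\end{equation}
It is open and connected, being a convex domain with a locally finite family of complex hyperplanes removed. Let $C=[c_{k,q}]_{k,q=0,\dots,N}$, with $c_{k,q}$ given by (\ref{c}) for $k\ge q$ and zero for $k<q$. The factors of (\ref{c}) that involve only $\lambda$ form a Gaussian binomial coefficient, which is a Laurent polynomial in $e^{\pi i\lambda}$. Hence $C$ is analytic on $\Omega'$. So is $C^{-1}$, since $C$ is triangular with unit diagonal.

We can now prove the theorem of Forrester and Rains, in its vector form.

\begin{proposition}\label{p3}
For parameters in $\Omega'$,
\begin{equation}\label{HW}
\mathbf H_q(x)=\sum_{k=q}^Nc_{k,q}\,\mathbf w_k(x)\qquad(q=0,\dots,N),
\end{equation}
where $\mathbf w_k(x)=x^{\sigma_k}\sum_{l\ge0}\mathbf p_{l,k}\,x^l$ is a solution of (\ref{ode}), the series converges for $|x|<1$, and
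\begin{equation}\label{lead}
(\mathbf p_{0,k})_0=\binom NkS_k(\lambda_1,\alpha-1,\lambda)\,S_{N-k}(\lambda_1+\alpha-1+2k\lambda,\lambda_2,\lambda).
\end{equation}
The $\mathbf w_k$ form a basis of solutions on $\Omega'$, and the $\mathbf H_q$ form a basis on all of $\Omega$.
\end{proposition}

\begin{proof}
As $C$ is invertible, we may take (\ref{HW}) as the definition of the $\mathbf w_k(x)$ for $0<x<1$. They solve (\ref{ode}) by Proposition \ref{p1}, and they are analytic in the parameters on $\Omega'$.

{\it The form of $\mathbf w_k$.} Suppose first that none of $\lambda,2\lambda,\dots,N\lambda$ is an integer. The elementary sum
\[
\sum_{r=j}^{k-1}\sin\pi(a+2r\lambda)=\frac{\sin\pi(k-j)\lambda}{\sin\pi\lambda}\,\sin\pi(a+(k+j-1)\lambda)
\]
shows that the $\xi_k$ are distinct, and that
\[
\prod_{j=q}^{k-1}\frac{u_{j+1}}{\xi_k-\xi_j}=\prod_{j=q}^{k-1}\frac{\sin\pi(j+1)\lambda\;\sin\pi(\lambda_1+j\lambda)}{\sin\pi(k-j)\lambda\;\sin\pi(\lambda_1+\alpha+(k+j-1)\lambda)}=c_{k,q},
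\]
the last step being the change of index $j\mapsto k-j$. Hence the case $m=N$ of (\ref{lag}) is exactly (\ref{HW}), with
\begin{equation}\label{w}
\mathbf w_k=\frac{\mathbf K_{k,k}}{\prod_{j=k+1}^N(\xi_k-\xi_j)}.
\end{equation}
By (\ref{Kkk}), $x^{-\sigma_k}\mathbf w_k$ is therefore jointly analytic in the parameters and in $|x|<1$. The excluded values of $\lambda$ are isolated. At and near such a value, Cauchy's integral formula in $\lambda$ expresses $x^{-\sigma_k}\mathbf w_k$ through its values on a small circle free of excluded points. So $x^{-\sigma_k}\mathbf w_k$ is analytic on the whole of $\{|x|<1\}\times\Omega'$.

{\it The leading coefficient.} Both sides of (\ref{lead}) are analytic on $\Omega'$, so we may assume $\re\lambda_1,\re\lambda_2>0$ and $\re\alpha>1$. Then $\re\sigma_k$ is strictly increasing in $k$, and (\ref{HW}) gives $\mathbf p_{0,k}=\lim_{x\to0^+}x^{-\sigma_k}\mathbf H_k(x)$. Substitute $t_l\mapsto xt_l$ for $l\le k$ in $\mathbf H_k$. By bounded convergence,
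\begin{multline*}
(\mathbf p_{0,k})_p=(-1)^p\binom Np^{-1}\binom NkS_k(\lambda_1,\alpha-1,\lambda)\\
\times\int_{[0,1]^{N-k}}e_p(\mathbf t)\prod_{l=1}^{N-k}t_l^{\lambda_1+\alpha-1+2k\lambda}(1-t_l)^{\lambda_2}\prod_{j<l}|t_l-t_j|^{2\lambda}\,d\mathbf t.
\end{multline*}
The case $p=0$ is (\ref{lead}).

{\it Independence.} By Liouville's formula,
\[
\det[\mathbf H_0,\dots,\mathbf H_N]=h\,x^{\sigma_0+\dots+\sigma_N}(1-x)^{-{\rm Tr}\,Y^-},
\]
with $h$ independent of $x$ and analytic on $\Omega$. In the parameter range just used, letting $x\to0^+$ gives $h=\det[\mathbf p_{0,0},\dots,\mathbf p_{0,N}]$. The integral for $(\mathbf p_{0,k})_p$ vanishes when $p>N-k$, and is a Selberg integral when $p=N-k$. Thus
\[
h=\prod_{k=0}^NS_k(\lambda_1,\alpha-1,\lambda)\,S_{N-k}(\lambda_1+\alpha+2k\lambda,\lambda_2,\lambda).
\]
On $\Omega$ every gamma function in this product has an argument with positive real part. The formula therefore holds on all of $\Omega$, and $h\ne0$ there. Since $\det C=1$, the $\mathbf w_k$ are independent as well.
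\end{proof}

The generic case of \cite{FR12} is that no two of the $\sigma_k$ differ by an integer. This implies (\ref{nr}), because $\sigma_k-\sigma_j=(k-j)(\lambda_1+\alpha+(k+j-1)\lambda)$. In that case the equations
\[
\big((\sigma_k+l)\mathbb I-Y^+\big)\mathbf p_{l,k}=Y^-\sum_{i<l}\mathbf p_{i,k}\qquad(l=0,1,\dots),
\]
which follow from (\ref{ode}), determine $\mathbf w_k$ up to a scalar. So $\mathbf w_k$ is the Frobenius solution with exponent $\sigma_k$, and the component $p=0$ of (\ref{HW}) is (\ref{main}).

\medskip
\noindent
{\bf Remarks.}
\begin{enumerate}
\item A circuit about the origin multiplies $\mathbf w_k$ by $e^{2\pi i\sigma_k}$. It therefore multiplies $[\mathbf H_0,\dots,\mathbf H_N]$ on the right by $C^{-1}\,{\rm diag}[e^{2\pi i\sigma_k}]\,C$, the monodromy matrix found in \cite{FR12}.
\item The substitution $t_l\mapsto1-t_l$ gives $I_q(1-x)=I_{N-q}(x)|_{\lambda_1\leftrightarrow\lambda_2}$, so (\ref{main}) also supplies the expansions about $x=1$.
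\end{enumerate}

\section{Special values of the parameters}

\subsection{Logarithmic terms}

At a point of $\Omega$ where (\ref{nr}) fails, the expansion is obtained as a limit, as in \cite{FR12}. Replace $\lambda_1$ by $\lambda_1+\epsilon$, which for small $\epsilon\ne0$ moves the point into $\Omega'$. The left hand side of (\ref{HW}) is analytic at $\epsilon=0$, so its value there is the constant term in the Laurent expansion of the right hand side.

The Laurent coefficients of $c_{k,q}x^{-\sigma_k}\mathbf w_k$ are analytic for $|x|<1$. Only finitely many negative powers of $\epsilon$ occur, since $C$ and $C^{-1}$ are meromorphic in $\epsilon$. The remaining factor $x^{\sigma_k}$ is multiplied by $e^{k\epsilon\log x}$. Hence $\mathbf H_q$ is a sum over $k\ge q$ of $x^{\sigma_k}$ times a polynomial in $\log x$ whose coefficients are analytic in the unit disc.

\subsection{The case of rational $\lambda$}

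It remains to recover the arithmetic properties of $C$ recorded in \cite{FR12}. With $\zeta=e^{2\pi i\lambda}$ and $\binom kq_\zeta$ the Gaussian binomial coefficient, writing the sines in (\ref{c}) as exponentials gives
\[
c_{k,q}=\binom kq_{\!\zeta}\;\prod_{j=q}^{k-1}e^{\pi i\alpha}\zeta^{k-1-j}\,\frac{1-e^{2\pi i\lambda_1}\zeta^j}{1-e^{2\pi i(\lambda_1+\alpha)}\zeta^{k+j-1}}.
\]
This has period $1$ in $\lambda_1$ and in $\lambda$, and it acquires the factor $(-1)^{k-q}$ when $\alpha$ increases by $1$.

Now let $\lambda$ be rational with least denominator $s$, and write $k=k_1s+k_0$, $q=q_1s+q_0$ with $0\le k_0,q_0<s$. The Lucas theorem for Gaussian binomials \cite{Ol65} states that $\binom kq_\zeta=\binom{k_1}{q_1}\binom{k_0}{q_0}_\zeta$. Any $s$ consecutive factors of the product can be multiplied out using $\prod_{j=0}^{s-1}(1-a\zeta^j)=1-a^s$ and $\prod_{j=0}^{s-1}\zeta^j=(-1)^{s-1}$. We obtain
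\[
c_{k,q}=c_{k_0,q_0}\binom{k_1}{q_1}\bigg(\frac{(-1)^{s-1}\sin\pi s\lambda_1}{\sin\pi s(\lambda_1+\alpha)}\bigg)^{k_1-q_1}\qquad(k\ge q),
\]
which for $s=1$ covers integer $\lambda$. This is the factorization given in \cite{FR12}, except that the sign $(-1)^{s-1}$ is missing from the arXiv version of that paper.

\begin{thebibliography}{99}

\bibitem{Ao87} K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{Da72} A.W.~Davis, \emph{On the marginal distributions of the latent roots of the multivariate beta matrix}, Ann. Math. Statist. \textbf{43} (1972), 1664--1670.

\bibitem{DF85} V.S.~Dotsenko and V.A.~Fateev, \emph{Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $C\le1$}, Nucl. Phys. B \textbf{251} (1985), 691--734.

\bibitem{Fe89} G.~Felder, \emph{BRST approach to minimal models}, Nucl. Phys. B \textbf{317} (1989), 215--236.

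\bibitem{FFK89} G.~Felder, J.~Fr\"ohlich and G.~Keller, \emph{Braid matrices and structure constants for minimal conformal models}, Commun. Math. Phys. \textbf{124} (1989), 647--664.

\bibitem{Fo93} P.J.~Forrester, \emph{Recurrence equations for the computation of correlations in the $1/r^2$ quantum many-body system}, J. Stat. Phys. \textbf{72} (1993), 39--50.

\bibitem{Fo10} P.J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem{FK20} P.J.~Forrester and S.~Kumar, \emph{Computable structural formulas for the distribution of the $\beta$-Jacobi edge eigenvalues}, arXiv:2006.02238.

\bibitem{FR12} P.J.~Forrester and E.M.~Rains, \emph{A Fuchsian matrix differential equation for Selberg correlation integrals}, Commun. Math. Phys. \textbf{309} (2012), 771--792; arXiv:1011.1654.

\bibitem{Mi07} K.~Mimachi, \emph{The connection problem associated with a Selberg type integral and the $q$-Racah polynomials}, arXiv:0710.2167.

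\bibitem{Ol65} G.~Olive, \emph{Generalized powers}, Amer. Math. Monthly \textbf{72} (1965), 619--627.

\bibitem{PRY96} J.L.~Petersen, J.~Rasmussen and M.~Yu, \emph{Fusion, crossing and monodromy in conformal field theory based on $SL(2)$ current algebra with fractional level}, arXiv:hep-th/9607129.

\bibitem{Se44} A.~Selberg, \emph{Bemerkninger om et multipelt integral}, Norsk Mat. Tidsskr. \textbf{26} (1944), 71--78.

\bibitem{Su23} E.~Sussman, \emph{The singularities of Selberg- and Dotsenko--Fateev-like integrals}, arXiv:2301.03750.

\end{thebibliography}

\end{document}
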